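\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\pp}{\mathfrak p}
\newcommand{\nn}{\mathfrak n}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bA}{\mathbf A}
\newcommand{\bt}{\mathbf t}
\newcommand{\FF}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\dig}{\operatorname{dig}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gp}[1]{\langle #1\rangle}

\title[An Optimal Form of Warning's Second Theorem]{An Optimal Form of Warning's Second Theorem Over Finite Local Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

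\begin{document}
\maketitle

\begin{abstract}
We prove a form of Warning's Second Theorem with restricted inputs and arbitrary output sets over every finite commutative local ring. We determine the least amount that each condition of a system must be charged in such a bound, for every ring, output set and degree. In particular, the term $q^v$ in Clark's theorem can be replaced by a constant built from the Davenport constant of the maximal ideal. This constant is best possible, and it is smaller than the order of the ring except for fields and the rings $\Z/p^v\Z$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Notation and Terminology}
Throughout, $(R,\pp)$ is a finite commutative local ring with residue field $k\cong\F_q$, where $q=p^\ell$. We write $\bar x$ for the image of $x$ in $k$. A subset of $R$ satisfies \textbf{Condition (F)} if it is nonempty and maps injectively to $k$. A \textbf{grid} is a product $\bA=\prod_{i=1}^nA_i$ of such subsets, and it is an \textbf{$a$-grid} if $\#A_i\le a$ for all $i$. We put $\Delta(\bA)=\sum_i(\#A_i-1)$.

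For $c\in\N$ with $c\le\Delta(\bA)$, put
\[
\mm_{\bA}(c)=\min\Big\{\prod_{i=1}^n y_i \;\Big|\; y_i\in\Z,\ 1\le y_i\le\#A_i,\ \sum_i y_i=\sum_i\#A_i-c\Big\},
\]
and put $\mm_\bA(c)=1$ for $c>\Delta(\bA)$. This is the quantity $\mm(\#A_1,\ldots,\#A_n;\sum_i\#A_i-c)$ of \cite{CFS,Clark}. It is nonincreasing in $c$, and it exceeds $1$ exactly when $c<\Delta(\bA)$. If all $\#A_i$ are equal to $a\geq 2$, then by \cite[Lemma 2.2]{CFS}
\begin{equation}\label{MEQ}
\Delta(\bA)-c=\alpha(a-1)+\beta,\ \ \alpha\ge0,\ \ 0\le\beta<a-1\quad\Longrightarrow\quad\mm_\bA(c)=a^\alpha(\beta+1).
\end{equation}

The \textbf{Davenport constant} $D(H)$ of a finite commutative group $H$ is one more than the greatest length of a sequence in $H$ with no nonempty zero-sum subsequence. Olson \cite{Olson} proved that $D(\bigoplus_i\Z/p^{e_i}\Z)=1+\sum_i(p^{e_i}-1)$.

\subsection{Prior Results}
Warning \cite{Warning} showed that a system of polynomials in $n$ variables over $\F_q$, with degrees summing to $d$, has at least $q^{n-d}$ zeros if it has one. Clark, Forrow and Schmitt \cite{CFS} extended this to congruences modulo powers of a prime ideal with the variables confined to a grid, refining results of Schanuel \cite{Schanuel}, Schauz \cite{Schauz} and Brink \cite{Brink}. Clark then allowed sets of outputs, as Alon, Friedland and Kalai \cite{AFK} had done for linear forms on $\{0,1\}^n$.

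\begin{thm}[Clark {\cite[Thm.~1.6]{Clark}}]\label{CLARK}
Suppose $R$ is principal of length $v$. Let $\bA\subset R^n$ be a grid. For $1\le j\le r$ let $f_j\in R[\bt]=R[t_1,\ldots,t_n]$, let $1\le v_j\le v$, and let $B_j\subset R$ satisfy Condition (F). Then the number of $x\in\bA$ with $f_j(x)\in B_j\pmod{\pp^{v_j}}$ for all $j$ is zero or at least
\[
\mm_\bA\Big(\sum_{j=1}^r(q^{v_j}-\#B_j)\deg f_j\Big).
\]
\end{thm}

We think of $(q^{v_j}-\#B_j)\deg f_j$ as the amount charged to the $j$th condition. For binary inputs, arbitrary output sets were treated by Varga. For $0\in B\subset\Z/p^v\Z$, let $\operatorname{price}(B^c)$ be the least degree of an integer-valued polynomial that is prime to $p$ at $0$ and divisible by $p$ outside $B$.

\begin{thm}[Varga {\cite[Thm.~6]{Varga}}]\label{VARGA}
Let $f_j\in\Z[\bt]$ with $f_j(0)=0$, and let $0\in B_j\subset\Z/p^{v_j}\Z$. If $n>\sum_j\operatorname{price}(B_j^c)\deg f_j$, then some nonzero $x\in\{0,1\}^n$ satisfies $f_j(x)\in B_j\pmod{p^{v_j}}$ for all $j$.
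\end{thm}

Varga showed that his bound is tight for certain sets and left the general case open. Clark and Watson \cite{ClarkWatson} gave a version for number fields, again with binary inputs. Two other lines of work are related. Aichinger and Moosbauer \cite{AM} proved Chevalley--Warning theorems for maps between commutative $p$-groups; their introduction also surveys the $p$-weight refinements over fields. Cao and Wan \cite{CaoWan} used Witt vectors to prove divisibility theorems over unramified rings, for input sets close to the Teichm\"uller representatives.

\subsection{The Main Theorem}
We begin with the special case closest to Theorem \ref{CLARK}. For a finite local ring $(S,\nn)$ of characteristic $p^m$ with residue field $\F_q$, put
\[
\kappa(S)=(q-1)\,D(\nn)+p^{m-1},
\]
where $D(\nn)$ refers to the additive group of $\nn$.

\begin{thm}\label{KAPPA}
a) Let $\bA\subset R^n$ be a grid. For $1\le j\le r$ let $f_j\in R[\bt]$ be nonconstant, let $I_j$ be a proper ideal of $R$, and let $B_j\subset R/I_j$ be any nonempty subset. Let $b_j$ be the size of the image of $B_j$ in $k$. Then the number of $x\in\bA$ with $f_j(x)\in B_j\pmod{I_j}$ for all $j$ is zero or at least
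\[
\mm_\bA\Big(\sum_{j=1}^r\big(\kappa(R/I_j)-b_j\big)\deg f_j\Big).
\]
b) Let $I$ be a proper ideal and let $B\subset R/I$ satisfy Condition (F). There is a linear system, made of one condition with output set $B$ and some conditions modulo $\pp$, which has exactly one solution and has $\sum_j(\kappa(R/I_j)-b_j)=\Delta(\bA)$. Hence the coefficient $\kappa(R/I)-\#B$ cannot be lowered.
\end{thm}

One can do better by taking account of the degree, the size of the input sets and the shape of the output set. This requires some definitions.

Let $W$ be the ring of Witt vectors of $k$, and let $[z]\in W$ be the Teichm\"uller representative of $z\in k$. The ring $R$ is canonically a $W$-algebra \cite[Ch.~II]{Serre}. An element of $W/p^{u+1}W$ is uniquely of the form $\sum_{i=0}^up^i[z_i]$, and we define its \textbf{last digit} $\dig_u$ to be $z_u$. For $s\in\Z$, let $p^{(s)}$ denote $p^{s'}$, where $s'\equiv s\pmod\ell$ and $0\le s'<\ell$.

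Fix integers $2\le a\le q$ and $d\ge1$, and a nonzero finite $R$-module $G$. For $0\le\nu\le d$, $s\in\Z$ and $w\in\Z^+$, put
\begin{align}
\omega(\nu,s)&=(a-1)\nu+(d-\nu)\min(p^{(s)},a-1),\label{OMEGA}\\
G(s,w)&=\sum\big\{\,p^u\pp^\nu G \;\big|\; u\ge0,\ 0\le\nu\le d,\ p^u\omega(\nu,s-u)\ge w\,\big\}.\notag
\end{align}
The submodules $G(s,w)$ decrease with $w$, from $G(s,1)=G$ to $0$. Put
\[
T=T_{a,d}(G)=(p-1)\sum_{s=0}^{\ell-1}\sum_{w\ge1}\log_q\#G(s,w).
\]
A \textbf{digit function of weight $w$} is a function $G\to k$ of the form
\[
y\mapsto\dig_u(\lambda(y))^{p^s},
\]
where $u\ge0$, $0\le s<\ell$, and $\lambda:G\to W/p^{u+1}W$ is $W$-linear and vanishes on $G(s,w+1)$. Let $\FF_m$ be the $k$-span of the products of digit functions whose weights sum to at most $m$. Thus $\FF_0$ consists of the constants, and $\FF_m=0$ for $m<0$. We will see that $\FF_T$ contains every function $G\to k$. Borrowing Varga's term, for $y\in B\subset G$ we define the \textbf{price}
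\[
\pr_{a,d}(B,y)=\min\{m\mid\text{some }h\in\FF_m\text{ has }h(y)\ne0\text{ and vanishes outside }B\}.
\]
We write $G[\bt]$ for the polynomials with coefficients in $G$. Congruences modulo an ideal $I$ are the case $G=R/I$.

\begin{thm}[Main Theorem]\label{MAIN}
Let $2\le a\le q$. For $1\le j\le r$, let $G_j$ be a nonzero finite $R$-module, let $y_j\in B_j\subset G_j$, and let $d_j\in\Z^+$. Put $c=\sum_j\pr_{a,d_j}(B_j,y_j)$.

a) Let $\bA$ be an $a$-grid and let $f_j\in G_j[\bt]$ have degree at most $d_j$. Suppose that some $x^0\in\bA$ has $f_j(x^0)=y_j$ for all $j$. Then
\[
Z=\{x\in\bA\mid f_j(x)\in B_j\text{ for all }j\}\quad\text{satisfies}\quad\#Z\ge\mm_\bA(c).
\]

b) Let $\epsilon\in\N$. There are $\bA,f_1,\ldots,f_r,x^0$ as in part a) with all $\#A_i=a$, an integer $d_0\ge1$, and $f_0\in k[\bt]$ of degree at most $d_0$ with $f_0(\bar x^0)\ne0$, such that
\[
\Delta(\bA)=c+d_0+\epsilon\quad\text{and}\quad\#\{x\in Z\mid f_0(\bar x)\ne0\}=\mm_\bA(c+d_0).
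\]

c) For $y\in B\subset G$ we have
\[
\pr_{a,d}(B,y)=T_{a,d}(G)-\min\{m\mid\text{some }h\in\FF_m\text{ has }h(y)=1\text{ and vanishes on }B\setminus\{y\}\}.
\]
In particular the price of a single point is $T_{a,d}(G)$.
\end{thm}

The inequation $f_0\ne0$ is itself one of our conditions, with $G=k$ and $B=k^\times$. Its price is at most $d_0$, because for $d=d_0$ the identity of $k$ is a digit function of weight $d_0$. So part b) exhibits equality in part a), and it has the following consequence.

\begin{cor}\label{OPT}
Fix $R$ and $a$. Suppose that Theorem \ref{MAIN}a) remains true when the prices are replaced by numbers $c'(G,B,y,d)\in\N$, and that $c'(k,k^\times,y,d)\le d$ for all $y$ and $d$, as is the case in Theorem \ref{CLARK}. Then $c'(G,B,y,d)\ge\pr_{a,d}(B,y)$ for all $G,B,y,d$.
\end{cor}
\begin{proof}
Part b) with $r=1$ and $\epsilon=0$ gives a system with exactly one solution and with $\Delta(\bA)=\pr_{a,d}(B,y)+d_0$. A smaller value of $c'$ would force a second solution.
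\end{proof}

\subsection{Comparison With Theorem \ref{CLARK}}
In Theorem \ref{KAPPA} the ring need not be principal and the output sets need not satisfy Condition (F). The bound is also stronger. Indeed $D(\nn)\le\#\nn$, and $p^{m-1}\le\#\nn$ because $p^{m-1}$ is the additive order of $p\in\nn$. Hence
\[
\kappa(S)\le q\cdot\#\nn=\#S.
\]
Equality forces $\#\nn=p^{m-1}$, while $\#\nn\ge q^{m-1}$ always holds. It follows that equality holds exactly when $S$ is a field or $S=\Z/p^m\Z$. In other cases the saving can be exponential in the length:
\[
\begin{array}{c|c|c}
S&\#S&\kappa(S)\\\hline
\F_q[\pi]/(\pi^v)&q^v&q+(v-1)\ell(p-1)(q-1)\\
W/p^vW&q^v&(q-1)\big(1+\ell(p^{v-1}-1)\big)+p^{v-1}\\
\Z[i]/(2^m)&4^m&2^{m+1}-1
\end{array}
\]
For $\F_4[\pi]/(\pi^{10})$, the number $4^{10}$ is replaced by $58$.

The inequation in Theorem \ref{MAIN}b) cannot be omitted in general.

\begin{example}
Let $R=G=\F_7$ and $B=\{0,1,3\}$, with $a=2$ and $d=1$. The price is $4$ at each point of $B$ (see Proposition \ref{ZPV}). Yet no condition $\gamma_0+\sum_{i=1}^4\gamma_ix_i\in B$ has exactly one solution in $\{0,1\}^4$. This is clear if $\gamma_1=0$. Otherwise $B'=B\cup(B-\gamma_1)$ has five elements. By Theorem \ref{CLARK}, the condition $\gamma_0+\sum_{i=2}^4\gamma_ix_i\in B'$ has no solution or at least two, and each of them extends to a solution of the original condition.
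\end{example}

Thus our optimality statement concerns bounds that hold for all systems. We do not determine the least number of solutions of a single condition taken alone.

Several ideas in the proof come from earlier work. As in \cite{CFS,Clark}, we apply the Alon--F\"uredi Theorem to a polynomial supported on the solution set. Degree estimates for Witt coordinates are used in \cite{CaoWan}, where input sets are also treated as perturbations of the Teichm\"uller representatives. Our filtration of the group algebra is a weighted analogue of those of Jennings \cite{Jennings} and Olson \cite{Olson}. The duality arguments are of Cayley--Bacharach type \cite{EGH}.

\subsection{Applications of the Main Theorem}
In \S3 we compute $T_{a,d}$ for principal rings. We show that over $\Z/p^v\Z$ our price is $d$ times Varga's, so that his price is best possible in the sense of Corollary \ref{OPT}. We then sharpen the results of \cite{Clark} on weighted zero-sums and on interpolation.

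\section{Proof of the Main Theorem}

Until \S\ref{PROOFB} we fix $a$, $d$ and $G$.

\subsection{Functions on a Grid}
Reduction modulo $\pp$ identifies a grid $\bA$ with a product of subsets of $k$. The \textbf{degree} of a function $Q:\bA\to k$ is the least degree of a polynomial in $\bar x_1,\ldots,\bar x_n$ that represents it, with $\deg0=-\infty$. Let $\PP_m$ be the space of functions of degree at most $m$. It has as a basis the monomials $\prod_i\bar x_i^{e_i}$ with $e_i<\#A_i$ and $\sum_i e_i\le m$. On an $a$-grid, a function of one coordinate has degree at most $a-1$.

\begin{thm}[Alon--F\"uredi \cite{AF}]\label{AFTHM}
Let $\bA$ be a product of nonempty finite subsets of a field. A polynomial of degree at most $c$ that is not identically zero on $\bA$ is nonzero at no fewer than $\mm_\bA(c)$ points of $\bA$.
\end{thm}

For real $m\ge0$, we say that $\mu:\bA\to k$ has \textbf{order at least $m$} if $\sum_x\mu(x)Q(x)=0$ whenever $\deg Q<m$. If $\mu$ and $\mu'$ have orders at least $m$ and $m'$, then $\mu(x)\mu'(x')$ has order at least $m+m'$ on the product grid, as one checks on monomials. By Lagrange interpolation, the nowhere vanishing function
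\[
\rho_\bA(x)=\prod_{i=1}^n\ \prod_{\alpha\in A_i\setminus\{x_i\}}(\bar x_i-\bar\alpha)^{-1}
\]
has order at least $\Delta(\bA)$. Counting basis monomials, we obtain
\begin{equation}\label{GRIDDUAL}
\PP_m^\perp=\PP_{\Delta(\bA)-1-m}\quad\text{for the form }(P,Q)\mapsto\sum_x\rho_\bA(x)P(x)Q(x).
\end{equation}

\subsection{Digit Functions and the Proof of Part a)}

\begin{lemma}\label{DEGREE}
Let $\bA$ be an $a$-grid, let $f\in G[\bt]$ have degree at most $d$, and let $h\in\FF_m$. Then $h\circ f$ has degree at most $m$ on $\bA$.
\end{lemma}
\begin{proof}
We may assume that $h=(\dig_u\circ\lambda)^{p^s}$ is a digit function of weight $w=m$.

Step 1: On $A_i$ we have
\[
x_i=[\bar x_i]+\sum_{\alpha\in A_i}[\mathbf 1_{x_i=\alpha}]\,(\alpha-[\bar\alpha]),\qquad\alpha-[\bar\alpha]\in\pp.
\]
Substituting into $f$ and expanding gives $f(x)=\sum_\tau[M_\tau(x)]\,g_\tau$. Here $0\le\nu_\tau\le d$, $g_\tau\in\pp^{\nu_\tau}G$, and $M_\tau$ is a product of $\nu_\tau$ indicator functions of single coordinates and at most $d-\nu_\tau$ factors $\bar x_i$. For every $s'\in\Z$, the function $\bar x_i^{p^{s'}}$ has degree at most $\min(p^{(s')},a-1)$. Hence
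\begin{equation}\label{MDEG}
\deg M_\tau^{p^{s'}}\le\omega(\nu_\tau,s').
\end{equation}

Step 2: Write $\lambda(g_\tau)=\sum_{i=0}^up^i[\gamma_{\tau i}]$, so that $\lambda(f(x))=\sum_{\tau,i}p^i[\gamma_{\tau i}M_\tau(x)]$. The Witt coordinates of $\sum_ip^i[z_i]$ are $(z_0,z_1^p,z_2^{p^2},\ldots)$. The $u$th coordinate of a sum of Witt vectors is a polynomial over $\F_p$ in the coordinates of the summands, and it is homogeneous of degree $p^u$ when $i$th coordinates are given degree $p^i$ (see \cite[Ch.~II, \S6]{Serre} or \cite[\S2]{CaoWan}). Apply the automorphism $z\mapsto z^{p^{s-u}}$ of $k$. We find that $h\circ f$ is a polynomial in the functions
\[
X_{\tau i}=(\gamma_{\tau i}M_\tau)^{p^{s-u+i}},
\]
homogeneous of degree $p^u$ when $X_{\tau i}$ is given degree $p^i$.

Step 3: If $\gamma_{\tau i}\ne0$, then $p^{u-i}\lambda(g_\tau)\ne0$, so $p^{u-i}\pp^{\nu_\tau}G\not\subset G(s,w+1)$. By the definition of $G(s,w+1)$, this gives $p^{u-i}\omega(\nu_\tau,s-u+i)\le w$. By \eqref{MDEG}, we get $\deg X_{\tau i}\le p^{i-u}w$. Step 2 now yields $\deg(h\circ f)\le w$.
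\end{proof}

Next we choose coordinates on $G$. Let $V_u=p^uG/p^{u+1}G$, a vector space over $W/pW=k$, and let $V_u(s,w)$ be the image of $G(s,w)\cap p^uG$ in $V_u$. For each $u\ge0$ and $0\le s<\ell$, choose a basis of $V_u$ adapted to the flag $(V_u(s,w))_{w\geq 1}$. We index the vectors of all these bases by $\iota$, and write $(u_\iota,s_\iota)$ for the pair to which $\iota$ belongs. Thus we have integers $w_\iota\ge1$ and elements
\[
g_\iota\in G(s_\iota,w_\iota)\cap p^{u_\iota}G
\]
such that the $g_\iota$ with $(u_\iota,s_\iota)=(u,s)$ and $w_\iota\ge w$ map to a basis of $V_u(s,w)$. There are $\log_p\#G$ indices. Since $\sum_u\dim V_u(s,w)=\log_q\#G(s,w)$, we have
\begin{equation}\label{TSUM}
T=(p-1)\sum_\iota w_\iota.
\end{equation}
Let $\xi_\iota:V_{u_\iota}\to k$ be the functionals of the dual bases, and put $\eta_\iota=\xi_\iota^{p^{s_\iota}}$. Every additive map $V_u\to k$ is uniquely a sum of $p^s$-semilinear maps with $0\le s<\ell$. So the $\eta_\iota$ with $u_\iota=u$ form a $k$-basis of $\Hom_\Z(V_u,k)$.

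We call a monomial \textbf{reduced} if all its exponents are less than $p$.

\begin{lemma}\label{BASIS}
There are digit functions $\phi_\iota$ of weight $w_\iota$ such that the reduced monomials in the $\phi_\iota$ form a basis of the space of functions $G\to k$. In particular, this space equals $\FF_T$.
\end{lemma}
\begin{proof}
Fix $\iota$, write $(u,s,w)=(u_\iota,s_\iota,w_\iota)$, and put $K=p^{u+1}G+G(s,w+1)$. The map $p^uG\to W/p^{u+1}W$ given by $g\mapsto p^u[\xi_\iota(g)]$ is $W$-linear. It vanishes on
\[
p^{u+1}G+(G(s,w+1)\cap p^uG)=K\cap p^uG.
\]
The ring $W/p^{u+1}W$ is self-injective, so this map extends to a $W$-linear map $\lambda:G/K\to W/p^{u+1}W$. Put $\phi_\iota=(\dig_u\circ\lambda)^{p^s}$. This is a digit function of weight $w$, and
\begin{equation}\label{AFFINE}
\phi_\iota(y+g)=\phi_\iota(y)+\eta_\iota(g)\qquad(y\in G,\ g\in p^uG).
\end{equation}

The $\eta_\iota$ with $u_\iota=u$ separate the points of $V_u$, so they generate the algebra of functions $V_u\to k$. Each $\eta_\iota^p$ is additive, hence is a linear combination of them. By induction on the degree, their reduced monomials span this algebra. The span is unchanged when constants are added to the $\eta_\iota$. So by \eqref{AFFINE}, the reduced monomials in the $\phi_\iota$ with $u_\iota=u$ span the functions on each coset of $V_u$ in $G/p^{u+1}G$.

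Multiplying by the indicator functions of these cosets, we see by induction on $u$ that the reduced monomials in the $\phi_\iota$ with $u_\iota\le u$ span the functions on $G/p^{u+1}G$. There are $\#G$ reduced monomials in all, so they form a basis. The last assertion follows from \eqref{TSUM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}a)]
The prices are finite by Lemma \ref{BASIS}. Let $h_j:G_j\to k$ realize $\pr_{a,d_j}(B_j,y_j)$. The function $\prod_jh_j\circ f_j$ is nonzero at $x^0$ and vanishes outside $Z$. By Lemma \ref{DEGREE} its degree is at most $c$. Apply Theorem \ref{AFTHM}.
\end{proof}

\begin{remark}
Condition (F) on the inputs can be traded for larger weights. Let the $A_i\subset R$ be any nonempty sets of size at most $a$ (now $a>q$ is allowed), with at most $\gamma\ge2$ elements in each residue class. Choose $\beta\in\bar k$ such that $\psi=X^\gamma+X+\beta$ has no critical value in $k$. Embed $A_i$ in $\bar k$ by sending each $x$ to a root of $\psi-\bar x$. For the resulting notion of degree, $\bar x_i$ has degree at most $\gamma$. So the proof above gives part a) with $\gamma p^{(s)}$ in place of $p^{(s)}$ in \eqref{OMEGA}. We do not claim that this variant is optimal.
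\end{remark}

\subsection{A Filtration of the Group Algebra}
Let $\Lambda=k[G]$ be the group algebra of $(G,+)$, with basis $\{\gp y\}_{y\in G}$. For a subgroup $H$, put $\Sigma_H=\sum_{y\in H}\gp y$. For real $m\ge0$, let $\Lambda_m$ be the span of the elements
\[
f_*\mu=\sum_{x\in\bA}\mu(x)\gp{f(x)},
\]
where $\bA$ is an $a$-grid in any number of variables, $f\in G[\bt]$ has degree at most $d$, and $\mu$ has order at least $m$. Then $\Lambda_0=\Lambda$. Adding polynomials in disjoint sets of variables shows that $\Lambda_m\Lambda_{m'}\subset\Lambda_{m+m'}$. The goal of this subsection is to prove that $\Sigma_G\in\Lambda_T$.

For $g\in G$, define $\Theta_0(g),\ldots,\Theta_{q-1}(g)\in\Lambda$ by
\[
\gp{[z]g}=\sum_{i=0}^{q-1}\Theta_i(g)z^i\qquad\text{for all }z\in k.
\]
Then $\Theta_0(g)=1$, and the other $\Theta_i(g)$ have augmentation $0$.

\begin{lemma}\label{GADGET}
Let $0\le\nu\le d$ and $g=\pi_1\cdots\pi_\nu g'$, with $\pi_1,\ldots,\pi_\nu\in\pp$ and $g'\in G$. For $1\le i\le q-1$ we have $\Theta_i(g)\in\Lambda_m$, where $m=(a-1)\nu+(d-\nu)\min(i,a-1)$.
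\end{lemma}
\begin{proof}
Step 1: Choose $C\subset k$ with $0\in C$ and $\#C=a$. A multiple of $\rho_C$ is a function $\sigma:C\to k$ of order at least $a-1$ with $\sigma(0)=1$. In particular $\sum_z\sigma(z)=0$. For $\pi\in\pp$, consider the $a$-grid
\[
[C]\times\big(\{\pi\}\cup[C\setminus\{0\}]\big).
\]
On it, let $\mu_\pi(x,x')$ be $\sigma(\bar x)$ if $\bar x=\bar x'$, and $0$ otherwise. Then $\mu_\pi$ has order at least $a-1$. On its support, $x'-x$ equals $\pi$ at the point over $0$, which has mass $1$. It equals $0$ at the remaining points, which have total mass $-1$.

Step 2: Put $i_0=\min(i,a-1)\geq 1$. Let $\mu_{\nu+1},\ldots,\mu_d:k\to k$ have order at least $i_0$. We claim that
\begin{equation}\label{PUSH}
\sum_{z_{\nu+1},\ldots,z_d\in k}\mu_{\nu+1}(z_{\nu+1})\cdots\mu_d(z_d)\,\big(\gp{[z_{\nu+1}\cdots z_d]g}-1\big)\in\Lambda_m.
\end{equation}
The functions on $k$ of order at least $i_0$ are spanned by those supported on $i_0+1$ points. Indeed, by subtracting multiples of functions $\rho_{C'}$ with $\#C'=i_0+1$, we can shrink the support to $i_0$ points, and then the function is zero. So we may assume that each $\mu_e$ is supported on at most $a$ points, which we lift to Teichm\"uller representatives. Take
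\[
f=\prod_{e=1}^\nu(t_e'-t_e)\prod_{e=\nu+1}^dt_e\cdot g',
\]
and let $\mu$ be the product of $\mu_{\pi_1},\ldots,\mu_{\pi_\nu},\mu_{\nu+1},\ldots,\mu_d$. It has order at least $m$. By Step 1, the element in \eqref{PUSH} is $f_*\mu$. (If $\nu=0$, the term $-1$ contributes nothing, since $\mu_d$ has total mass $0$.)

Step 3: Suppose $\nu<d$. Take each $\mu_e$ to be the function with $\sum_z\mu_e(z)z^{i'}=\delta_{ii'}$ for $0\le i'\le q-1$. It has order at least $i$, and the element in \eqref{PUSH} is $\Theta_i(g)$.

If $\nu=d$, then \eqref{PUSH} says that $\gp g-1\in\Lambda_m$. Replacing $g'$ by $[z]g'$ gives $\gp{[z]g}-1\in\Lambda_m$ for all $z\in k$, and $\Theta_i(g)$ is a linear combination of these elements.
\end{proof}

\begin{lemma}\label{THETA}
If $0\le s<\ell$ and $g\in G(s,w)$, then $\Theta_{p^s}(g)\in\Lambda_w$.
\end{lemma}
\begin{proof}
For $s\in\Z/\ell\Z$ and $w\geq 1$, let $E(s,w)$ be the set of $g\in G$ for which there is a polynomial $\sum_i\Psi_iX^i\in\Lambda[X]$, of any degree, such that
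\[
\Psi_i\in\Lambda_{w\min(1,\,ip/q)}\ \text{ for all }i,\qquad\sum_i\Psi_iz^i=\gp{[z^{p^{-1-s}}]g}\ \text{ for all }z\in k.
\]

Step 1: The function $i\mapsto\min(1,ip/q)$ is subadditive, so multiplying polynomials shows that $E(s,w)$ is closed under addition. It contains $0$, so it is a subgroup. Raising the defining identity to the $p$th power and replacing $z$ by $z^{1/p}$ gives $\sum_i\Psi_i^pz^i=\gp{[z^{p^{-2-s}}]pg}$. Hence
\[
pE(s,w)\subset E(s+1,pw).
\]

Step 2: Let $0\le s<\ell$ and let $g$ be as in Lemma \ref{GADGET}. For $i\ge1$ we have
\[
(a-1)\nu+(d-\nu)\min(i,a-1)\ge\omega(\nu,s)\min(1,i/p^s).
\]
So the polynomial $\sum_i\Theta_i(g)X^{ip^{\ell-1-s}}$ shows that $g\in E(s,\omega(\nu,s))$. Such elements generate $\pp^\nu G$ as a group. By Step 1 we get $p^u\pp^\nu G\subset E(s,p^u\omega(\nu,s-u))$ for all $u,\nu,s$. Therefore $G(s,w)\subset E(s,w)$.

Step 3: Let $g\in E(s,w)$ with $0\le s<\ell$, and reduce its polynomial modulo $X^q-X$. Reduction never raises an exponent, so the resulting coefficient of $X^{q/p}$ is a sum of terms $\Psi_i$ with $i\ge q/p$. It therefore lies in $\Lambda_w$. The reduced polynomial is also the reduction of $\sum_i\Theta_i(g)X^{ip^{\ell-1-s}}$. Multiplication by $p^{\ell-1-s}$ permutes the residues modulo $q-1$, so this coefficient is $\Theta_{p^s}(g)$.
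\end{proof}

\begin{prop}\label{SOCLE}
We have $\Sigma_G\in\Lambda_T$.
\end{prop}
\begin{proof}
Put $\theta_\iota=\Theta_{p^{s_\iota}}(g_\iota)\in k[p^{u_\iota}G]$ and $\Pi_u=\prod_{u_\iota=u}\theta_\iota^{p-1}$. By Lemma \ref{THETA} and \eqref{TSUM}, we have $\prod_u\Pi_u\in\Lambda_T$. We show that this product is a nonzero multiple of $\Sigma_G$.

Fix $u$, let $N=\dim_{\F_p}V_u$, and let $J$ be the augmentation ideal of $k[V_u]$. Then $\dim_kJ/J^2=N$. An additive map $V_u\to k$, extended linearly to $k[V_u]$, vanishes on $J^2$. For $u_\iota=u_{\iota'}=u$, the value of $\eta_{\iota'}$ on the image of $\theta_\iota$ is the coefficient of $z^{p^{s_\iota}}$ in
\[
\eta_{\iota'}([z]g_\iota)=z^{p^{s_{\iota'}}}\eta_{\iota'}(g_\iota),
\]
which is $\delta_{\iota\iota'}$. So the images of the $N$ elements $\theta_\iota$ with $u_\iota=u$ form a basis of $J/J^2$, and hence generate the algebra $k[V_u]$. Their $p$th powers vanish. By comparing dimensions, they define an isomorphism
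\[
k[X_1,\ldots,X_N]/(X_1^p,\ldots,X_N^p)\cong k[V_u].
\]
Thus the image of $\Pi_u$ is nonzero and is killed by $J$, so it is a nonzero multiple of $\Sigma_{V_u}$. It follows that $\Pi_u\Sigma_{p^{u+1}G}$ is a nonzero multiple of $\Sigma_{p^uG}$. Descending induction on $u$ completes the proof.
\end{proof}

\subsection{Duality and the Proof of Part c)}

\begin{lemma}\label{DUAL}
a) For the form $(h,h')\mapsto\sum_{y\in G}h(y)h'(y)$ we have $\FF_m^\perp=\FF_{T-1-m}$ for all $m\in\Z$. The reduced monomials $\prod_\iota\phi_\iota^{e_\iota}$ with $\sum_\iota e_\iota w_\iota\le m$ form a basis of $\FF_m$.

b) There are an $a$-grid $\bA$ and $f\in G[\bt]$ of degree at most $d$ such that, for each $y\in G$, the indicator function of $f^{-1}(y)\subset\bA$ has degree at least $T$.
\end{lemma}
\begin{proof}
Extend functions on $G$ linearly to $\Lambda$. By Lemma \ref{DEGREE}, every $h\in\FF_{T-1}$ vanishes on $\Lambda_T$.

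a) By Proposition \ref{SOCLE}, $\sum_yh(y)=0$ for all $h\in\FF_{T-1}$. So $\FF_m$ is orthogonal to $\FF_{T-1-m}$. Let $N_m$ be the number of reduced monomials with $\sum_\iota e_\iota w_\iota\le m$. By Lemma \ref{BASIS}, $\dim\FF_m\ge N_m$. The involution $e_\iota\mapsto p-1-e_\iota$ and \eqref{TSUM} give $N_m+N_{T-1-m}=\#G$. Both assertions follow.

b) By part a), $\FF_{T-1}$ is a hyperplane, so $\Lambda_T=k\Sigma_G$. One of the elements $f_*\mu$ spanning $\Lambda_T$ is nonzero, and after scaling we have $f_*\mu=\Sigma_G$. Then $\mu$ has order at least $T$ and has sum $1$ on every fibre of $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}c)]
Write $k^B$ for the space of functions vanishing outside $B$, and $\delta_y$ for the indicator function of $y$. We have $\pr_{a,d}(B,y)\ge m$ if and only if $\delta_y$ is orthogonal to $\FF_{m-1}\cap k^B$. By Lemma \ref{DUAL}a), this holds if and only if $\delta_y\in\FF_{T-m}+k^{G\setminus B}$, that is, if and only if some $h\in\FF_{T-m}$ agrees with $\delta_y$ on $B$.
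\end{proof}

\subsection{Isolating a Solution and the Proof of Part b)}\label{PROOFB}
Let $\bA$ and $f$ be as in Lemma \ref{DUAL}b). On $\bA^N$ put
\[
F_N(x^{(1)},\ldots,x^{(N)})=f(x^{(1)})+\cdots+f(x^{(N)}).
\]

\begin{lemma}\label{ISOLATE}
A nonzero function $Q:\bA^N\to k$ supported on a single fibre of $F_N$ has degree at least $\min(N,T)$.
\end{lemma}
\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. Suppose first that there are $x,x'\in\bA$ with $f(x)=f(x')$ and $Q(x,\cdot)\ne Q(x',\cdot)$. Then $Q(x,\cdot)-Q(x',\cdot)$ is nonzero and is supported on a fibre of $F_{N-1}$. Its degree is at most $\deg Q-1$, because the monomials not involving the first block of variables cancel. So $\deg Q\ge1+\min(N-1,T)$.

Otherwise, choose $x''\in\bA^{N-1}$ with $Q(\cdot,x'')\ne0$. This function is constant on each fibre of $f$ and is supported on one of them. It is therefore a nonzero multiple of the indicator function of a fibre, and $\deg Q\ge T$.
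\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}b)]
Step 1: Consider one condition, with data $(G,B,y,d)$. Put $\bA'=\bA^T$, $F=F_T$ and $Y=F^{-1}(y)$. Since $f$ is surjective, we may choose $x^0\in Y$. Every function on $Y$ is the restriction of an element of $\PP_{\Delta(\bA')-T}$. For otherwise some nonzero $Q$ supported on $Y$ would be orthogonal to this space, and \eqref{GRIDDUAL} would give $\deg Q\le T-1$, contrary to Lemma \ref{ISOLATE}. So there is $P$ of degree at most $\Delta(\bA')-T$ that agrees with $\delta_{x^0}$ on $Y$.

By part c), some $h\in\FF_{T-\pr_{a,d}(B,y)}$ agrees with $\delta_y$ on $B$. Put $P'=P\cdot(h\circ F)$. By Lemma \ref{DEGREE},
\[
\deg P'\le\Delta(\bA')-\pr_{a,d}(B,y),
\]
and $x^0$ is the only point of $\bA'$ at which $F\in B$ and $P'\ne0$.

Step 2: Carry out Step 1 for each $j$, in disjoint sets of variables. Let $\bA$ now denote the product of the resulting grids, let $f_j$ be the $j$th polynomial $F$, and let $f_0$ be the product of polynomials of least degree representing the functions $P'$. The system $f_0\ne0$, $f_j\in B_j$ has exactly one solution, and $\deg f_0\le\Delta(\bA)-c$.

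Step 3: Write $\epsilon=\alpha(a-1)+\beta$ with $0\le\beta<a-1$. Adjoin $\alpha$ new variables taking $a$ values each, one taking $\beta+1$ values, and one taking a single value. There are now $a^\alpha(\beta+1)$ solutions, and $\deg f_0\le\Delta(\bA)-c-\epsilon$.

Finally, enlarge each $A_i$ to a set of size $a$ satisfying Condition (F), multiplying $f_0$ by $t_i-\bar x$ for each element $x$ added to $A_i$. This changes neither the solution set nor the last inequality. Put $d_0=\Delta(\bA)-c-\epsilon$. The variable that took a single value ensures that $d_0\ge1$. By \eqref{MEQ}, the number of solutions is $\mm_\bA(c+d_0)$.
\end{proof}

\subsection{Proof of Theorem \ref{KAPPA}}
Let $I$ be a proper ideal of $R$. Let $S=R/I$ have maximal ideal $\nn$ and characteristic $p^m$.

\begin{proof}[Proof of part a)]
Every grid is a $q$-grid. By Theorem \ref{MAIN}a), it suffices to show that $\pr_{q,d}(B,y)\le(\kappa(S)-b)d$ whenever $y\in B\subset S$ and $B$ meets $b$ residue classes.

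Step 1: We reduce to $d=1$. Indicating the parameters by subscripts, we have $\omega_{q,d}(\nu,s)\le d\,\omega_{q,1}(\min(\nu,1),s)$. Hence $S_{q,d}(s,dw+1)\subset S_{q,1}(s,w+1)$. So a digit function of weight $w$ for $(q,1)$ is one of weight $dw$ for $(q,d)$, and $\pr_{q,d}\le d\cdot\pr_{q,1}$. From now on $a=q$ and $d=1$, so that $\omega(0,s)=p^{(s)}$ and $\omega(1,s)=q-1$.

Step 2: We show that $T=\kappa(S)-1$. Let $u=u(w)$ be the least $u\geq 0$ with $p^u(q-1)\ge w$. We have $p^{(s)}\le q-1$ and $S\supset\nn\supset pS\supset p\nn\supset\cdots$, so
\[
S(s,w)=\begin{cases}p^uS&\text{if }w\le p^up^{(s-u)},\\p^u\nn&\text{otherwise.}\end{cases}
\]
The quotient $p^uS/p^u\nn$ has order $q$ if $u<m$ and is trivial otherwise.

For $u=0$, the first case occurs for $\sum_{s<\ell}p^s=(q-1)/(p-1)$ pairs $(s,w)$. For $u\ge1$, it requires $p^{u-1}(q-1)<w\le p^up^{(s-u)}$. This forces $p^{(s-u)}=q/p$ and gives $p^{u-1}$ pairs. Hence
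\[
T=(q-1)+(p^{m-1}-1)+(p-1)\sum_{w\ge1}\log_p\#\big(p^{u(w)}\nn\big).
\]
A cyclic summand of $\nn$ of order $p^e$ contributes $(p-1)\sum_{u<e}p^u(q-1)=(q-1)(p^e-1)$ to the last term. By Olson's formula that term is $(q-1)(D(\nn)-1)$, so $T=\kappa(S)-1$.

Step 3: Let $(\dig_u\circ\lambda)^{p^s}$ be a digit function of weight $w\le q-2$. Then $\lambda$ vanishes on $S(s,w+1)\supset\nn$, so the function has the form $x\mapsto(\gamma\bar x)^{p^s}$ with $\gamma\in k$. If $w<p^s$, then $S(s,w+1)=S$ and $\gamma=0$. Since $b\le q$, it follows that every $h\in\FF_{b-2}$ is a polynomial in $\bar x$ of degree at most $b-2$. If $h$ vanishes on $B\setminus\{y\}$, it has at least $b-1$ roots in $k$ and so is zero. Theorem \ref{MAIN}c) now gives $\pr_{q,1}(B,y)\le T-(b-1)=\kappa(S)-b$.
\end{proof}

\begin{proof}[Proof of part b)]
We construct the input sets in $S$; they may then be lifted to $R$ arbitrarily. The element $1$ has additive order $p^m$ in $S/p^{m-1}\nn$. Since $\Z/p^m\Z$ is self-injective, there is an additive map $\chi:S\to\Z/p^m\Z$ with $\chi(1)=1$ and $\chi(p^{m-1}\nn)=0$. In particular $\chi(\nn)\subset p\Z/p^m\Z$. Put $H=\ker\chi$ and $H_0=H\cap\nn$. Then
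\[
S=\Z\cdot1\oplus H,\qquad\nn=\Z\cdot p\oplus H_0,\qquad[H:H_0]=q/p.
\]
Let $C\ni0$ be a set of representatives for $H/H_0$. By Olson's formula, $H_0$ contains a sequence $g_1,\ldots,g_L$ with no nonempty zero-sum subsequence, where $L=D(\nn)-p^{m-1}$. Take variables
\begin{gather*}
x_0\in C,\qquad x_i\in\{0\}\cup(1+C)\quad(1\le i<p^m),\\
z_i\in[k],\qquad z_i'\in\{0\}\cup(g_i+[k^\times])\quad(1\le i\le L).
\end{gather*}
All these sets satisfy Condition (F). Put $F=\sum_ix_i+\sum_i(z_i'-z_i)$, fix $y\in B$, and impose the conditions
\[
y+F\in B,\qquad\bar y+\bar F\notin\bar B\setminus\{\bar y\},\qquad\bar z_i'-\bar z_i=0\quad(1\le i\le L).
\]
The first two together say that $F=0$. The others say that $z_i=z_i'=0$ or $z_i'-z_i=g_i$. Applying $\chi$ to $F=0$ shows that $x_i=0$ for $i\ge1$. Reducing modulo $\nn$ then gives $x_0=0$, and the choice of the $g_i$ gives $z_i=z_i'=0$. So $0$ is the only solution.

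Since $\kappa(k)=q$, the coefficients of these conditions sum to
\[
(\kappa(S)-\#B)+(\#B-1)+L(q-1)=\kappa(S)-1+L(q-1).
\]
On the other hand $\Delta(\bA)=qp^{m-1}-1+2L(q-1)$. These agree, because $\kappa(S)=qp^{m-1}+L(q-1)$.
\end{proof}

\section{Applications}

\subsection{Principal Rings}
For the rings of Theorem \ref{CLARK}, the optimal charge for a congruence is given by a closed formula.

\begin{prop}
Let $R$ be principal of length at least $v$, let $G=R/\pp^v$, and write $pG=\pp^eG$ with $1\le e\le v$. Then
\[
T_{a,d}(G)=(p-1)\sum_{i=0}^{v-1}\sum_{s=0}^{\ell-1}\ \max_{0\le u\le i/e}p^u\,\omega\big(\min(i-eu,d),\,s-u\big).
\]
\end{prop}
\begin{proof}
We have $p^u\pp^\nu G=\pp^{eu+\nu}G$, and $\omega$ is nondecreasing in $\nu$. So for $i<v$, we have $G(s,w)\supset\pp^iG$ exactly when $w$ is at most the displayed maximum. The number of such $i$ is $\log_q\#G(s,w)$.
\end{proof}

For example, let $G=\F_q[\pi]/(\pi^v)$, $a=q$ and $d\ge v-1$. Theorem \ref{CLARK} charges $(q^v-1)d$ for a congruence of degree $d$, whereas the optimal charge is
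\[
(q-1)\Big(vd+\big(\ell(p-1)-1\big)\tbinom v2\Big).
\]
So in general the optimal charge is not proportional to the degree.

\begin{prop}\label{ZPV}
Let $R=G=\Z/p^v\Z$ and $y\in B\subset G$. For all $a$ and $d$, we have $\pr_{a,d}(B,y)=d\cdot\operatorname{price}((B-y)^c)$.
\end{prop}
\begin{proof}
Here $\ell=1$ and $\omega(0,0)=d$, while $\omega(\nu,0)\le(p-1)d<p^\nu d$ for $\nu\ge1$. So $G(0,w)=p^uG$, where $u$ is least with $p^ud\ge w$. Hence the $\phi_\iota$ may be chosen independently of $a$ and $d$, with weights $d,pd,\ldots,p^{v-1}d$. By Lemma \ref{DUAL}a) we may assume that $a=2$ and $d=1$, and then $\dim\FF_m=m+1$ for $0\le m<p^v$.

Let $h\in\FF_m$. By Lemma \ref{DEGREE}, $h(x_1+\cdots+x_n)$ has degree at most $m$ on $\{0,1\}^n$. So the $n$th difference of $h$ at $0$ vanishes for every $n>m$, and $h$ is a linear combination of $\binom x0,\ldots,\binom xm$. Comparing dimensions, we see that for $m<p^v$ the space $\FF_m$ consists of the reductions modulo $p$ of the integer-valued polynomials of degree at most $m$. This space is translation invariant, and the result follows.
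\end{proof}

Thus Theorem \ref{MAIN}a) contains Theorem \ref{VARGA}, and extends it to a counting statement on all grids. Theorem \ref{MAIN}b) shows that Varga's bound is tight for every family of output sets and degrees, once one further condition modulo $p$ is admitted.

\subsection{Fat Davenport Constants}
The weighted zero-sum theorem of \cite[\S3.2]{Clark} requires the target to be a product of sets satisfying Condition (F). We can allow any target, and weights from any finite local ring.

\begin{thm}
Let $G$ be a nonzero finite $R$-module, let $0\in B\subset G$, and let $g_1,\ldots,g_n\in G$. Let $\bA\subset R^n$ be an $a$-grid containing $0$, where $2\le a\le q$. Then at least $\mm_\bA(\pr_{a,1}(B,0))$ points $x\in\bA$ satisfy $\sum_ix_ig_i\in B$. In particular, there is a nonzero such point if $\Delta(\bA)>\pr_{a,1}(B,0)$.
\end{thm}
\begin{proof}
Apply Theorem \ref{MAIN}a) to $f=\sum_it_ig_i$ and $x^0=0$.
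\end{proof}

\subsection{Polynomial Interpolation With Fat Targets}
The following result sharpens the interpolation theorem of \cite[\S3.5]{Clark}.

\begin{thm}
Let $\varphi_1,\ldots,\varphi_n\in R[X_1,\ldots,X_N]$ and $P_1,\ldots,P_r\in R^N$. Let $\bA$, $I_j$, $B_j$ and $b_j$ be as in Theorem \ref{KAPPA}a). The number of $x\in\bA$ for which $\varphi=\sum_ix_i\varphi_i$ satisfies $\varphi(P_j)\in B_j\pmod{I_j}$ for all $j$ is zero or at least $\mm_\bA\big(\sum_j(\kappa(R/I_j)-b_j)\big)$.
\end{thm}
\begin{proof}
Each $\varphi(P_j)$ is a linear form in $x$. Discard the conditions in which this form is zero, since they hold everywhere or nowhere, and apply Theorem \ref{KAPPA}a).
\end{proof}

\end{document}
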